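# The Hilbert Method on Trees Has Ackermannian Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of the zeroness problem for polynomial grammars, which underlies the decision procedure for equivalence of deterministic top-down tree-to-string transducers. We prove that a polynomial identity holds for all derivation trees once it holds up to a certain height. This height is Ackermannian in general and primitive recursive in each fixed dimension. Hence zeroness is Ackermann-complete, and transducer equivalence is decidable in Ackermannian time. For transducers with outputs in a free group we also prove the matching lower bound.

## 1 Introduction

Many equivalence problems in automata theory are decided by the *Hilbert method* (see [4] for an overview). Outputs are encoded as numbers, machines become systems of polynomial recurrences, and Hilbert's basis theorem ensures that a search for a proof ends. In this way Seidl, Maneth and Kemper [16] showed that equivalence of deterministic top-down tree-to-string transducers is decidable, answering a question from 1980 [6]. The following instance illustrates the problem.

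**Example 1.1.** Consider these rules on trees over a binary symbol $f$ and a constant $e$.

$$
\begin{aligned}
q_1(e)&\to ab & q_1(f(x,y))&\to q_1(x)\,q_1(x)\,q_1(y)\\
q_2(e)&\to ab & q_2(f(x,y))&\to a\,q_3(y)\,ba\,q_3(x)\,ba\,q_3(x)\,b\\
q_3(e)&\to \varepsilon & q_3(f(x,y))&\to q_3(y)\,ba\,q_3(x)\,ba\,q_3(x)
\end{aligned}
$$

Put $N(e)=1$ and $N(f(s,t))=2N(s)+N(t)$. By induction, $q_1(t)=(ab)^{N(t)}$ and $q_3(t)=(ba)^{N(t)-1}$. So $q_1$ and $q_2$ are equivalent, although they copy subtrees and visit them in different orders.

The procedure of [16] translates such rules into a *polynomial grammar* and runs two searches in parallel. One looks for a tree on which the outputs differ, the other for an inductive invariant made of polynomial equations. One search succeeds, but the proof does not say when. How large can the smallest counterexample, or the simplest invariant, be?

For words, that is, trees without branching, the answer is known. Benedikt, Duff, Sharad and Worrell [2] prove that zeroness of polynomial automata is Ackermann-complete. Their upper bound rests on a backward iteration, compare also [11]. For restricted classes of tree transducers, efficient algorithms are given in [16], and the method has since been extended to other outputs and operations [3, 14]. To the best of our knowledge, no upper bound has been known when trees branch and copying is unrestricted.

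The obvious approaches do not give one. Backward iteration breaks down at a binary operation, since the condition on one argument depends on the values of the other. Forward iteration yields an ascending chain of algebraic sets, which need not stabilise. The termination proof for the two searches uses the strongest invariant, and this is uncomputable even for words [9].

We show that branching does not raise the complexity. In dimension $n$, both searches succeed within a bound at level $n+O(1)$ of the fast-growing hierarchy. The bound depends neither on the field nor on the coefficients. Consequently, zeroness of polynomial grammars is Ackermann-complete, and tree-to-string equivalence has an Ackermannian upper bound. For outputs in a free group, where decidability is also due to [16], equivalence is Ackermann-complete. For string outputs we do not prove a matching lower bound.

Part of our method resembles that of Moser and Schnabl [10], who turn termination proofs in the dependency pair framework into bounds on derivation lengths. They assign to each term a *norm*, a vector that decreases lexicographically while its less significant entries may jump to any value permitted by the current size. They then simulate this descent in a generic rewrite system. Our bound for the Noetherian argument of the Hilbert method involves a similar descent. The difficulty is to find something that descends. We obtain it by approximating the values of the grammar with equations of *increasing* degree, tested on trees of *decreasing* height.

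Section 2 fixes notation. Section 3 gives the lower bounds and states the main theorem, which is proved in Section 4. Section 5 discusses what remains open.

## 2 Preliminaries

### 2.1 Polynomial Grammars and Transducers

Let $K$ be a field. We take $K$ algebraically closed, which is no restriction as we may pass to the algebraic closure.

A *polynomial grammar* $\mathcal G$ of *dimension* $n\ge1$ has finitely many nonterminals and finitely many productions
$$A\to p(B_1,\dots,B_k),$$
where $k\ge0$ and $p\colon (K^n)^k\to K^n$ is a polynomial map. It has *degree* $D\ge1$ if every coordinate of every $p$ has degree at most $D$ in the $n$ variables of each single argument. It is *monadic* if always $k\le1$.

A production as above, applied to terms $t_i$ of sort $B_i$, forms a *term* of sort $A$. Its value is $p$ applied to the values of the $t_i$. Productions with $k=0$ give terms of height $1$. We write $L_A$ for the set of values of terms of sort $A$, and $L_A^h$ for the values of those of height at most $h$. Thus $L_A^0=\varnothing$.

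The *zeroness problem* asks, for a grammar and a polynomial $P$ with rational coefficients and a nonterminal $A$, whether $P$ vanishes on $L_A$. A *witness* is a term of sort $A$ at whose value $P$ is nonzero. An *inductive invariant* is a family $Z=(Z_A)_A$ of Zariski closed subsets of $K^n$ with $p(Z_{B_1},\dots,Z_{B_k})\subseteq Z_A$ for every production. By induction on terms, this implies $L_A\subseteq Z_A$.

A *transducer* has finitely many states, one of them initial, and a complete deterministic bottom-up tree automaton, its *look-ahead*. For each state $q$, each $k$-ary input symbol $f$ and each tuple of look-ahead states of the $k$ subtrees, there is at most one rule
$$q(f(x_1,\dots,x_k))\to w.$$
Here $w$ is a product of output letters, *calls* $q'(x_i)$, and inverses of these. The output $q(t)$ is defined if the relevant rule exists and all its calls are defined. It is then their product in the free group over the output alphabet. Inverses of calls can be eliminated by doubling the states.

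A *tree-to-string transducer* uses no inverses. As the free monoid embeds into the free group, this is the usual notion. Two transducers are *equivalent* if their initial states compute the same partial function.

### 2.2 Algebraic Geometry

A closed subset of $K^n$ is the union of its finitely many irreducible components. A proper closed subset of an irreducible set has smaller dimension. We also need a standard consequence of Bézout's inequality [8].

**Proposition 2.1.** *The common zero set in $K^n$ of any family of polynomials of degree at most $\delta$, where $\delta\ge1$, has at most $\delta^n$ irreducible components.*

*Proof.* If an irreducible closed set $C$ is not contained in a hypersurface of degree at most $\delta$, then the components of the intersection have dimension $\dim C-1$ and total degree at most $\delta\deg C$. Hence the sum of $\deg(C)\,\delta^{\dim C}$ over all components does not grow when an equation is added. For $K^n$ it equals $\delta^n$, and finitely many of the equations suffice. ∎

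### 2.3 Recursion Theory

The fast-growing functions are
$$F_0(x)=x+1,\qquad F_{k+1}(x)=F_k^{\,x+1}(x),$$
where the exponent denotes iteration. Each $F_k$ is primitive recursive and strictly increasing, and $x<F_k(x)\le F_{k+1}(x)$. We have $F_2(x)=2^{x+1}(x+1)-1\ge x^2$.

The class $\mathsf{ACK}$ consists of the problems decidable in time $F_{g(s)}(g(s))$ on inputs of size $s$, for some primitive recursive $g$. It is closed under complement. Hardness refers to primitive recursive reductions [13].

A *reset machine* has finitely many control states and counters over $\mathbb N$, which start at $0$. A transition increments, decrements or resets one counter, or does nothing. A counter with value $0$ cannot be decremented.

**Proposition 2.2** ([15], see also [13]). *Deciding whether a given control state of a reset machine is reachable is $\mathsf{ACK}$-hard.*

## 3 Main Theorem

We begin with lower bounds, which show what kind of upper bound can be expected. The first example is essentially the reduction of [2].

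**Example 3.1.** Given a reset machine with $d$ counters, take one nonterminal for each control state and vectors $(z,c_1,\dots,c_d)$ in characteristic zero. The initial state produces $(1,0,\dots,0)$. A transition from $A$ to $B$ gives a production $B\to p(A)$, where $p$ performs the counter update. If the transition decrements $c_j$, then $p$ also multiplies $z$ by the old value of $c_j$.

Terms correspond to paths in the control graph. The first illegal decrement on a path happens at value $0$, so $z\ne0$ exactly if the path is a run. Thus the witnesses for the polynomial $z$ at $B$ are the runs that reach $B$.

The second example is a variant of the weak inverse computations in [15].

**Example 3.2.** We define programs $I_j$ on counters $y,y',c_1,\dots,c_j$. Loops are repeated a nondeterministically chosen number of times. The program $I_0$ is `dec y`. Writing $c$ for $c_{j+1}$, the program $I_{j+1}$ is:

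```
reset c;  loop at least once { I_j; inc c };  dec c;
reset y'; loop { dec y; dec c; inc y' };
reset y;  loop { dec y'; inc y }
```

**Lemma 3.3.** *For all $k$ and $x\ge1$ there are a monadic grammar of dimension $k+3$ and degree $2$, with $O(k+x)$ nonterminals, and a linear polynomial that has witnesses, all of height at least $F_k(x)$.*

*Proof.* We claim that $I_j$ can change $y$ from $u$ to $v$ only if $F_j(v)\le u$, and that it can do so if $F_j(v)=u$. This is clear for $j=0$.

Suppose the first loop of $I_{j+1}$ runs $l+1$ times and ends with $y=w$. By induction $F_j^{l+1}(w)\le u$. The remaining instructions give $v\le\min(l,w)$, so
$$F_{j+1}(v)=F_j^{v+1}(v)\le F_j^{l+1}(w)\le u.$$
If $u=F_{j+1}(v)$, the choice $l=w=v$ is possible. This proves the claim.

Now let a machine increment $y$ arbitrarily often, execute $I_k$, and decrement $y$ exactly $x$ times. It has $k+2$ counters. It can reach its end, but only after at least $F_k(x)$ increments. Apply Example 3.1. ∎

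Transducers cannot multiply numbers. In a free group, however, a commutator can act as a conjunction, a device familiar from Barrington's theorem [1].

**Lemma 3.4.** *Equivalence of transducers with outputs in the free group over $\{a,b\}$ is $\mathsf{ACK}$-hard, even for total transducers without look-ahead on monadic trees.*

*Proof.* Given a reset machine, use a constant $e$ and a unary symbol for each transition. The tree $\tau_l(\cdots\tau_1(e)\cdots)$ represents the sequence $\tau_1\cdots\tau_l$. The transducer has a state $c_j$ for each counter and a state $z_A$ for each control state.

On $e$, the state $z_A$ outputs $b$ if $A$ is initial, and all other states output $1$. Let $\tau$ lead from $A$ to $B$. The right-hand side for $c_j(\tau(x))$ is $c_j(x)a$, $c_j(x)a^{-1}$, $1$ or $c_j(x)$, according as $\tau$ increments, decrements, resets or ignores counter $j$. Further, $z_C(\tau(x))\to1$ for $C\ne B$, and
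$$
z_B(\tau(x))\to
\begin{cases}
z_A(x)\,c_j(x)\,z_A(x)^{-1}\,c_j(x)^{-1}&\text{if $\tau$ decrements counter $j$,}\\
z_A(x)&\text{if $\tau$ is not a decrement.}
\end{cases}
$$

We claim the following for every tree $t$ and control state $A$. If $t$ represents a run ending in $A$ with counter values $m_j$, then $c_j(t)=a^{m_j}$ for all $j$ and $z_A(t)\notin\langle a\rangle$. Otherwise $z_A(t)=1$.

In the induction only decrements need an argument. The commutator is $1$ if $z_A(t)=1$ or $m_j=0$. If $z_A(t)\notin\langle a\rangle$ and $m_j>0$, it is nontrivial, because the centraliser of $a^{m_j}$ is $\langle a\rangle$. Its exponent sum in $a$ is zero, so it lies outside $\langle a\rangle$.

With initial state $z_B$, the transducer is therefore equivalent to the constant $1$ exactly if $B$ is unreachable. Proposition 2.2 completes the proof. ∎

We can now state our results.

**Theorem 3.5 (Main Theorem).** *Let $\mathcal G$ be a polynomial grammar of dimension $n$ and degree $D$ with $m$ nonterminals. Let $\delta\ge1$ and*
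$$H=F_{n+3}\bigl(m(\delta D)^n\bigr).$$

1. *Every polynomial of degree at most $\delta$ that vanishes on $L_A^H$ vanishes on $L_A$.*
2. *There is an inductive invariant $Z$, defined by polynomials of degree at most $\delta D^H$, such that every polynomial of degree at most $\delta$ that vanishes on $L_A$ vanishes on $Z_A$.*

*The zeroness problem is $\mathsf{ACK}$-complete, and it is primitive recursive in each fixed dimension.*

By Lemma 3.3, the index $n+3$ in item 1 is optimal up to an additive constant.

**Corollary 3.6.** *Let two transducers have $s$ states in total, at most $D\ge1$ calls in each rule, and look-ahead automata with $m_1$ and $m_2$ states. If they are inequivalent, they differ on a tree of height at most*
$$F_{4s+3}\bigl(m_1m_2D^{4s}\bigr).$$
*Equivalence of tree-to-string transducers is in $\mathsf{ACK}$. For outputs in a free group it is $\mathsf{ACK}$-complete. Both problems are primitive recursive for fixed $s$.*

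The proof has three steps. First we construct a descending sequence of approximations in which any repetition is an inductive invariant. Next we give each approximation a norm that decreases unless there is a repetition. Finally we simulate the sequence of norms in a rewrite system that depends only on $n$, and bound its derivations.

Several ingredients are known. Degree-bounded invariants are used in [11, 16]. Stopping when two consecutive approximations agree is the termination test of IC3 [5]. Counting components by dimension is a classical way to measure chains of varieties, compare [12], and Lemma 4.9 is a standard length estimate, compare [7]. The new step is the sequence in Definition 4.3.

## 4 Proof of the Main Result

Fix $\mathcal G$, $n$, $D$, $m$ and $\delta$ as in Theorem 3.5. For the moment, $H\ge1$ is arbitrary.

**Definition 4.1.** For $S\subseteq K^n$ and $d\ge1$, let $\mathrm{cl}_d(S)$ be the common zero set of all polynomials of degree at most $d$ that vanish on $S$.

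Clearly $S\subseteq\mathrm{cl}_d(S)$. The set $\mathrm{cl}_d(S)$ can only shrink when $S$ shrinks or $d$ grows. The next lemma says that a production preserves these closures at the cost of a factor $D$ in the degree, however many arguments it has.

**Lemma 4.2.** *Let $p$ be the map of a $k$-ary production and let $S_1,\dots,S_k\subseteq K^n$. Then*
$$p\bigl(\mathrm{cl}_{dD}(S_1),\dots,\mathrm{cl}_{dD}(S_k)\bigr)\subseteq\mathrm{cl}_d\bigl(p(S_1,\dots,S_k)\bigr).$$

*Proof.* Let $P$ have degree at most $d$ and vanish on $p(S_1,\dots,S_k)$. Then $P\circ p$ has degree at most $dD$ in each argument. We show by induction on $j$ that $P\circ p$ vanishes on
$$\mathrm{cl}_{dD}(S_1)\times\dots\times\mathrm{cl}_{dD}(S_j)\times S_{j+1}\times\dots\times S_k.$$
For $j=0$ this is the assumption. For $j>0$, fix all arguments except the $j$-th, each in its respective factor. The resulting polynomial has degree at most $dD$, and it vanishes on $S_j$ by the induction hypothesis. Hence it vanishes on $\mathrm{cl}_{dD}(S_j)$. The case $j=k$ gives the lemma. ∎

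**Definition 4.3.** For $0\le i\le H$, the $i$-th *approximation* $Z^i=(Z_A^i)_A$ is given by
$$Z_A^i=\mathrm{cl}_{\delta D^i}\bigl(L_A^{H-i}\bigr).$$

Informally, $Z^i$ describes the subterms at depth $i$ of a term of height at most $H$. Their height is at most $H-i$, and a test of degree $\delta$ at the root sees them only through polynomials of degree at most $\delta D^i$. Both changes make the approximation smaller as $i$ grows.

**Lemma 4.4.** *Let $0\le i<H$.*

1. *$Z_A^{i+1}\subseteq Z_A^i$ for every $A$.*
2. *$p(Z_{B_1}^{i+1},\dots,Z_{B_k}^{i+1})\subseteq Z_A^i$ for every production $A\to p(B_1,\dots,B_k)$.*
3. *If $Z^{i+1}=Z^i$, then $Z^i$ is an inductive invariant, and $L_A\subseteq Z_A^i\subseteq\mathrm{cl}_\delta(L_A^H)$ for every $A$.*

*Proof.* Item 1 holds because $L_A^{H-i-1}\subseteq L_A^{H-i}$ and $\delta D^{i+1}\ge\delta D^i$.

For item 2 we have
$$p\bigl(L_{B_1}^{H-i-1},\dots,L_{B_k}^{H-i-1}\bigr)\subseteq L_A^{H-i}.$$
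This includes the case $k=0$, since $H-i\ge1$. Now apply Lemma 4.2 with $d=\delta D^i$.

If $Z^{i+1}=Z^i$, then item 2 says that $Z^i$ is inductive. Hence $L_A\subseteq Z_A^i$. By item 1, $Z_A^i\subseteq Z_A^0=\mathrm{cl}_\delta(L_A^H)$. ∎

**Example 4.5.** Take one nonterminal over $\mathbb C$, with the constant $(2,4)$ and the binary map
$$\bigl((x_1,y_1),(x_2,y_2)\bigr)\mapsto(x_1^2x_2,\;y_1^2y_2).$$
Its values are $(2^{N(t)},4^{N(t)})$, with $N$ as in Example 1.1. So $L^h$ consists of the points $(2^j,4^j)$ with $j$ odd and $1\le j\le3^{h-1}$.

Let $\delta=1$, $D=2$ and $H=6$. Then $Z^0$ is the whole plane. The set $L^4$ has 14 points on the parabola $y=x^2$, and a polynomial of degree at most $4$ that vanishes on them vanishes on the parabola. Hence $Z^1=\mathrm{cl}_2(L^5)$ and $Z^2=\mathrm{cl}_4(L^4)$ both equal the parabola, which is therefore inductive.

It remains to show that a repetition occurs when $H$ is large. We regard a family $Z=(Z_A)_A$ of closed sets as one closed subset of the disjoint union of $m$ copies of $K^n$.

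**Definition 4.6.** The *norm* of $Z$ is
$$\mathrm{norm}(Z)=(u_n,\dots,u_0)\in\mathbb N^{n+1},$$
where $u_j$ is the number of irreducible components of $Z$ of dimension $j$. Norms are compared lexicographically from the left.

In Example 4.5, the first three norms are $(1,0,0)$, $(0,1,0)$ and $(0,1,0)$.

**Lemma 4.7.** *If $Y\subsetneq Z$ are closed, then $\mathrm{norm}(Y)<_{\mathrm{lex}}\mathrm{norm}(Z)$.*

*Proof.* Let $j$ be the largest dimension of a component of $Z$ that is not contained in $Y$. Every component of $Z$ of dimension greater than $j$ lies in $Y$, and so is a component of $Y$.

Conversely, let $C$ be a component of $Y$ with $\dim C\ge j$, and let $C'\supseteq C$ be a component of $Z$. If $C'\subseteq Y$, then $C=C'$ by maximality of $C$. Otherwise $C\subsetneq C'$, so $\dim C<\dim C'\le j$, which is impossible. Thus $C$ is a component of $Z$.

Therefore $Y$ and $Z$ have the same components in dimensions above $j$, and $Y$ has strictly fewer in dimension $j$. ∎

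When one entry of the norm drops, later entries may grow, but Proposition 2.1 limits the growth. The following system captures this behaviour.

**Definition 4.8.** A *configuration of width $k$* is a pair $(u,b)\in\mathbb N^k\times\mathbb N$ in which every entry of $u$ is at most $b$. The *simulating system* $\mathcal R_k$ rewrites configurations by
$$(u,b)\Rightarrow(v,F_2(b))\qquad\text{whenever }v<_{\mathrm{lex}}u.$$

This corresponds to the rules $1_i$ of the simulating system in [10], which lower one entry and recompute the later ones from a size bound. There, the right-hand sides contain nested calls, and the resulting bound is multiply recursive. Our norm measures all subterms at a given depth at once. So no nesting is needed, and the bound is primitive recursive for each width.

**Lemma 4.9.** *Every $\mathcal R_k$-derivation from $(u,x)$ has fewer than $F_{k+2}(x)$ steps.*

*Proof.* We show by induction on $k$ that every derivation from $(u,x)$ to $(v,b)$ satisfies
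$$F_2(b)\le F_{k+2}(x).$$
This suffices, because each step increases the second component, so that there are at most $b$ steps.

For $k=0$ no step is possible, and $b=x$.

Let $k>0$. The first entry of the vector is initially at most $x$ and never increases. Cut the sequence of configurations into maximal pieces on which this entry is constant. There are at most $x+1$ pieces.

Deleting the first entry turns each piece into an $\mathcal R_{k-1}$-derivation. Suppose its second component runs from $y$ to $y'$. The induction hypothesis gives $F_2(y')\le F_{k+1}(y)$, and $F_2(y')$ is the second component with which the next piece, if there is one, begins. Combining these inequalities yields
$$F_2(b)\le F_{k+1}^{\,x+1}(x)=F_{k+2}(x).\qquad∎$$

**Lemma 4.10.** *Let $x=m(\delta D)^n$ and $b_i=F_2^{\,i}(x)$. Then $(\mathrm{norm}(Z^i),b_i)$ is a configuration for every $i\le H$. If $i<H$ and $Z^{i+1}\ne Z^i$, then*
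$$(\mathrm{norm}(Z^i),b_i)\Rightarrow(\mathrm{norm}(Z^{i+1}),b_{i+1}).$$

*Proof.* By Proposition 2.1, $Z^i$ has at most $m(\delta D^i)^n\le xD^{ni}$ components. Since $b_i\ge x\ge D^n$, we have $b_{i+1}\ge b_i^2\ge b_iD^n$. By induction $b_i\ge xD^{ni}$, which gives the first claim. The second follows from Lemma 4.4(1) and Lemma 4.7. ∎

*Proof of the Main Theorem.* Let $x=m(\delta D)^n$ and $H=F_{n+3}(x)$. If $Z^{i+1}\ne Z^i$ for all $i<H$, then Lemma 4.10 gives an $\mathcal R_{n+1}$-derivation of $H$ steps from $(\mathrm{norm}(Z^0),x)$. This contradicts Lemma 4.9. Hence $Z^{i+1}=Z^i$ for some $i<H$.

By Lemma 4.4(3), $Z^i$ is inductive and
$$L_A\subseteq Z_A^i\subseteq\mathrm{cl}_\delta(L_A^H).$$
A polynomial of degree at most $\delta$ that vanishes on $L_A^H$ vanishes on all three sets. This proves item 1. It also proves item 2 with $Z=Z^i$, which is defined in degree $\delta D^i\le\delta D^H$.

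To decide zeroness for an instance of size $s$, take $\delta=\max(1,\deg P)$ and evaluate $P$ on all terms of the given sort and height at most $H$. The number of these terms and the bit length of their values are elementary in $H+s$. So for an absolute constant $c$, the running time is at most
$$F_2^{\,c}(H+s)\le F_{n+3}^{\,c+1}(x+s)\le F_{n+4}(x+s+c).$$
Since $n$ and $x$ are elementary in $s$, the problem is in $\mathsf{ACK}$, and it is primitive recursive for fixed $n$. Hardness, already shown in [2], follows from Example 3.1 and Proposition 2.2. ∎

*Proof of Corollary 3.6.* We encode outputs by matrices, following [16]. The matrices
$$g=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad h=\begin{pmatrix}1&0\\2&1\end{pmatrix}$$
generate a free group, in which the elements $g^{-j}hg^j$ freely generate a subgroup. Sending the $j$-th output letter to $g^{-j}hg^j$ thus gives an embedding $\iota$ of the output group into $\mathrm{SL}_2(\mathbb Z)$.

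For a state $q$ of either transducer, put $M_q(t)=\iota(q(t))$ if $q(t)$ is defined, and $M_q(t)=0$ otherwise. The matrix $M_q(f(t_1,\dots,t_k))$ is $0$ if no rule applies. Otherwise it is the product obtained from the rule by replacing letters with their matrices, calls $q'(x_i)$ with $M_{q'}(t_i)$, and inverse matrices with adjugates. This is also correct when a call is undefined, because the corresponding factor is then $0$. The adjugate of a $2\times2$ matrix is linear in its entries, so the product has degree at most $D$.

We obtain a grammar of dimension $4s$ and degree $D$. Its nonterminals are the $m_1m_2$ pairs of look-ahead states. It has one production for each input symbol and each tuple of nonterminals for the subtrees. Its terms correspond to input trees of the same height, and the value of $t$ lists all $M_q(t)$.

Let $q_1,q_2$ be the initial states. The transducers agree on $t$, in definedness and in value, exactly if $M_{q_1}(t)=M_{q_2}(t)$. These are four linear equations, to be checked at each nonterminal. Theorem 3.5 with $\delta=1$ gives the height bound. The grammar is computable in elementary time, so the upper complexity bounds follow as well. Hardness for free groups is Lemma 3.4. ∎

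## 5 Conclusion and Future Work

We have shown that zeroness of polynomial grammars is Ackermann-complete, and that witnesses and inductive invariants can be bounded in terms of the dimension, the degrees and the number of nonterminals alone. This gives an Ackermannian upper bound for equivalence of tree-to-string transducers, and the exact complexity class for outputs in a free group.

Items 1 and 2 of Theorem 3.5 hold over every field, and their proof does not use that there are finitely many productions. They therefore apply to any reduction to polynomial grammars. Item 1 also computes, by linear algebra, all polynomial relations of a prescribed degree. This is compatible with the uncomputability of the strongest invariant [9], since we do not bound the degree needed to define it.

Two gaps remain. In fixed dimension $n$ we have located the index for the height of witnesses only between $n-3$ and $n+3$. More importantly, the proof of Lemma 3.4 depends on cancellation, and we see no substitute for the commutator in a free monoid. We expect that string outputs are easier.

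**Conjecture.** *Equivalence of deterministic top-down tree-to-string transducers is primitive recursive.*

We have no proof of this even for monadic input. By Lemma 3.4, a proof would have to use a property of free monoids that free groups lack.
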